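\documentclass[12pt]{article}
\usepackage[margin=1.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\sign}{sign}

\title{Complete spectrum and anomalous gap of the supersymmetric chain without particle conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spectrum, with multiplicities, of the periodic supersymmetric chain of de Gier, Feher, Nienhuis and Rusaczonek, for every even length $L$ and arbitrary couplings. The characteristic polynomial factorises according to the number of Cooper pairs, and we construct an operator that creates these pairs. The gap of the uniform chain with $L=4n$ was conjectured to scale as $L^{-2}$. We prove that it closes faster: up to constants it lies between $L^{-4}$ and $L^{-7/3+o(1)}$.
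\end{abstract}

\section{Introduction}

The fermion chain of \cite{FSB} has a Hamiltonian $H=\{Q,Q^\dagger\}$ built from a nilpotent supercharge. De Gier, Feher, Nienhuis and Rusaczonek \cite{GFNR} made this supercharge symmetric under the exchange of particles and holes. For the periodic chain of even length $L$ they derived nested Bethe equations. They traced its large degeneracies to Cooper pairs, which are pairs $(u,-u)$ of nested roots that cost no energy. Their Bethe vectors did not give all eigenvectors, the general degeneracies remained unknown, and no operator creating a pair was found. They also conjectured that for $L=4n$ the first excited energy is $4(1-\cos(2\pi/L))$, so that the gap would be diffusive.

The open chain is now well understood. It is unitarily equivalent \cite{FGGS} to the model solved in \cite{FS}, and Fendley and Pozsgay \cite{FP} extended the method of \cite{F} to find its free-fermion spectrum for arbitrary couplings. The periodic chain is not free. The closest work on it is that of Zheng, Pozsgay and Chen \cite{ZPC}. They obtain by fusion a closed two-level hierarchy of functional relations for the periodic model of \cite{FP}, which contains the uniform chain of \cite{GFNR}. For the related chain of \cite{F} they also find a gap of order $L^{-3}$.

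We too describe the spectrum by two functional equations. We expect them to be equivalent to those of \cite{ZPC} at the uniform point, although we have not made the comparison, and we claim no novelty for their form. Fusion shows that each eigenvalue gives a solution. We prove the converse with multiplicities, for arbitrary couplings (Theorem~\ref{th:main}), and use it to obtain two results.

The first is an exact factorisation of the characteristic polynomial (Theorem~\ref{th:deg}). Almost all states have degeneracy at least $2^{L/8-o(L)}$, but for generic couplings some levels stay $32$-fold degenerate however long the chain is. The second is that the gap is at most $L^{-7/3+o(1)}$ (Theorem~\ref{th:gap}). This disproves both the conjectured first excited energy and the diffusive scaling. We also give the Cooper pair operator and the exact number of groundstates.

Two ideas in the proof of Theorem~\ref{th:main} are borrowed. Completeness at large twist is used in \cite{FTV}. Counting the solutions of functional equations with multiplicity is used in \cite{CLV}, and for a periodic clock chain in \cite{LLB}.

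After defining the model, we state the functional equations and the symmetry operators in Section~\ref{sec:sym}. Their consequences are drawn in Section~\ref{sec:cons}. The Bethe ansatz and the proof of Theorem~\ref{th:main} are in Section~\ref{sec:BA}, and Appendix~\ref{app} constructs the low-lying states.

\subsection{Model definition}

Let $c_j$, $j\in\mathbb Z_L$, $L\ge4$, be fermions, with $n_j=c_j^\dagger c_j$ and $\gamma_j=c_j+c_j^\dagger$. Bond $x$ joins sites $x$ and $x+1$, and $\nu_x=(n_x-n_{x+1})^2$ counts the domain wall on it. Distinct $\gamma_j$ anticommute, $\gamma_j^2=1$, and $\gamma_j$ flips $\nu_{j-1}$ and $\nu_j$. For real couplings $b_j$ put
\begin{gather*}
q_j=b_j\gamma_j(1-\nu_{j-1})(1-\nu_j),\qquad \sigma_j=b_j\gamma_j(\nu_{j-1}-\nu_j)^2,\\
Q=\sum_jq_j,\qquad S=\sum_j\sigma_j,\qquad H=\{Q,Q^\dagger\}.
\end{gather*}
Thus $q_j$ creates two adjacent walls and $\sigma_j$ moves one. The model of \cite{GFNR} is the \emph{uniform chain} $b_j=1$, and $S$ is its shift symmetry. The spectrum will depend on the couplings only through
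\[
\beta=\prod_jb_j,\qquad \Delta(v)=\sum_Mv^{|M|}\prod_{j\in M}b_j^2=1+\Delta_1v+\Delta_2v^2+\dots,
\]
where $M$ runs over the subsets of $\mathbb Z_L$ containing no two neighbours.

The operator $Q+Q^\dagger+S=\sum_jb_j\gamma_j$ squares to $\Delta_1$. Sorting this identity by the change in the number of walls gives
\begin{equation}\label{eq:HS}
Q^2=0,\qquad\{Q,S\}=0,\qquad H=\Delta_1-S^2 .
\end{equation}

\subsection{Domain walls}\label{sec:walls}

Unless stated otherwise $L=2N$, and we write $\varepsilon=(-1)^N$. Let $g_x=\gamma_x\cdots\gamma_1$ and $g_0=1$. The operator $g_L$ squares to $\varepsilon$ and exchanges the empty and the full state up to sign. These two states therefore span unit vectors $\Omega_\omega$ with $g_L\Omega_\omega=\omega^{-1}\Omega_\omega$ and $\omega^2=\varepsilon$. The vectors
\[
g_{x_1}\cdots g_{x_m}\Omega_\omega,\qquad 0\le x_1<\dots<x_m<L,\quad m\text{ even},
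\]
form an orthonormal basis, with walls at $x_1,\dots,x_m$. The sector $(m,k)$ consists of the states with $m$ walls, $k$ of them on odd bonds.

In this basis $S$ moves a wall from $x$ to $x+1$ with amplitude $\pm b_{x+1}$, where the sign is the parity of the number of odd walls below $x$. The move from $L-1$ to $0$ has an extra factor $\omega^{-1}$, and reverse moves have conjugate amplitudes. Moves across non-adjacent sites cancel in $S^2$. What remains is the following operator $K$, which preserves each sector.
\begin{itemize}
\item Its diagonal part is $\sum_jb_j^2(\nu_{j-1}-\nu_j)^2$.
\item A wall hops between $x$ and $x+2$ with amplitude $b_{x+1}b_{x+2}$, multiplied by $(-1)^x$ if bond $x+1$ is occupied.
\item The hops $L-2\to0$ and $L-1\to1$ carry extra factors $t_0^{-1}$ and $t_1^{-1}$. Their reverses carry $t_0$ and $t_1$.
\end{itemize}
The physical twists are
\begin{equation}\label{eq:phys}
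t_0=\omega,\qquad t_1=(-1)^{k-1}\omega .
\end{equation}
In Section~\ref{sec:BA} we let $t_0,t_1$ be arbitrary nonzero complex numbers.

\section{Spectrum and symmetries}\label{sec:sym}

\subsubsection*{Functional equations}

For a function of $v$ we write $f^-(v)=f(-v)$.

\begin{theorem}\label{th:main}
Consider polynomials of the form
\[
T=1+\sum_{j=1}^{N-1}T_jv^j+\varepsilon\Delta_Nv^N,\qquad W=\sum_{j=N+1}^{2N-1}W_jv^j .
\]
The system
\begin{equation}\label{eq:main}
TT^--\Delta\Delta^-=W+W^-,\qquad WW^-=\beta^2v^L\,(T+T^--\Delta-\Delta^-)^2
\end{equation}
consists of $2N-2$ quadratic equations for the $2N-2$ unknown coefficients. It has $4^{N-1}$ complex solutions, counted with multiplicity, and
\[
\det(\Lambda-H)=\prod_{\rm solutions}\Big(\Lambda-\frac{\Delta_1-T_1}{2}\Big)^4 .
\]
\end{theorem}

For even $N$ the symmetry $T\to T^-$ of \eqref{eq:main} is the reflection $\Lambda\to\Delta_1-\Lambda$ of the spectrum, found in \cite{GFNR} for the uniform chain. For $\beta=0$ we get $W=0$ and $TT^-=\Delta\Delta^-$, which is the known free spectrum of the open chain.

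\subsubsection*{Higher supercharges}

Let $\sigma_j^+$ be the part of $\sigma_j$ that moves a wall from an even bond to an odd one, and define
\[
Q_r=\sum_{1\le j_1<\dots<j_r\le L}q_{j_1}\cdots q_{j_r},\qquad
R_r=\sum_{1\le j_1<\dots<j_r\le L}\sigma^+_{j_1}\cdots\sigma^+_{j_r}.
\]
Such ordered sums are modelled on the divided powers of \cite{DFM} and the extended supersymmetry of \cite{F}. Extended algebras for the open chain appear in \cite{FS,FP}. On the ring the parity of $r$ matters.

\begin{proposition}
For odd $r$, the operators $Q_r$ and $R_r$ commute with $H$. For $Q_r$ the length $L$ may be odd.
\end{proposition}

\begin{proof}
Put $J_j=\{\sigma_{j+1},q_j\}$. Since $\{Q,S\}=0$ for all couplings, $\{\sigma_j,q_{j+1}\}=-J_j$, and so $\{S,q_j\}=J_j-J_{j-1}$. The operator $J_j$ requires bonds $j\pm1$ to be vacant and fills them. Hence $J_{j-1}q_j=q_jJ_j=0$.

Expand $\{S,Q_r\}$ by the graded Leibniz rule. In the $a$th term the sum over $j_a$ telescopes to $J_{j_{a+1}-1}-J_{j_{a-1}}$, where $j_0=0$ and $j_{r+1}=L+1$. All these contributions vanish except the two outermost, so for odd $r$
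\[
\{S,Q_r\}=Q_{r-1}J_L-J_0Q_{r-1}.
\]
Now $J_L=J_0$ commutes with every $q_j$. Indeed, it is even in the $\gamma$'s, and its products with an overlapping $q_j$ vanish in both orders. Thus $\{S,Q_r\}=0$, and \eqref{eq:HS} applies.

Replacing $\nu_x$ by $1-\nu_x$ on the even bonds turns $\sigma_j^+$ into $q_j$ and $Q+Q^\dagger$ into $S$. The same argument then gives $\{Q+Q^\dagger,R_r\}=0$.
\end{proof}

\subsubsection*{The Cooper pair operator}

The operator $R_1^\dagger R_3$ commutes with $H$ and maps $(m,k)$ to $(m,k+2)$. It is the operator sought in \cite{GFNR}. Let $\Psi(u_1,\dots,u_k)$ be a Bethe vector \eqref{eq:psi} at the physical twist, with positive first-level roots $s_1,\dots,s_m$. We show in Section~\ref{sec:pair} that
\begin{equation}\label{eq:cooper}
R_1^\dagger R_3\,\Psi(u_1,\dots,u_k)=\Big(\sum_js_j\Big)\sum_{\{u,-u\}}\frac{u}{\sum_js_j/(s_j^2-u^2)}\,\Psi(u,-u,u_1,\dots,u_k).
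\end{equation}
The sum runs over the pairs of nonzero solutions of $\prod_j(u-s_j)=\prod_j(u+s_j)$. The operator therefore creates a superposition of all available pairs, as anticipated in \cite{GFNR}.

\section{Consequences}\label{sec:cons}

\subsection{$L=6$, full spectrum}

For the uniform chain $\Delta=1+6v+9v^2+2v^3$. With $T=1+tv+av^2-2v^3$ the system \eqref{eq:main} reads
\[
t^2=2a+18,\qquad a^2+4t-57=2W_4,\qquad W_4^2=0,\qquad W_5^2=-4(a-9)^2 .
\]
Setting $W_4=0$ and eliminating $a$ gives $(t+6)(t-2)(t^2-4t-8)=0$. The levels are $6$, $2$ and $2\pm\sqrt3$. Each has degeneracy $4\cdot2\cdot2=16$, where the factors $2$ come from $W_4$ and $W_5$. This agrees with the diagonalisation in \cite{GFNR}.

\subsection{Degeneracies for general $L$}

\begin{theorem}\label{th:deg}
Let $N\ge3$ and $d=\lfloor(N-3)/2\rfloor$. There are monic polynomials $P_r$ such that
\[
\det(\Lambda-H)=\prod_{r=0}^dP_r(\Lambda)^{2^{\lfloor N/2\rfloor+2-r}},\qquad\deg P_r=2^{N+r}\binom dr .
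\]
For $L=4n\ge12$ and generic couplings, $H$ has levels of degeneracy exactly $2^{N/2+3-r}$ for each $1\le r\le d$. In particular it has levels of degeneracy $32$.
\end{theorem}

\begin{proof}
Put $W=\sqrt\varepsilon\,\beta v^NU$ and $G=T+T^--\Delta-\Delta^-$. The second equation becomes $UU^-=G^2$. By continuity, Theorem~\ref{th:main} holds for the system in $(T,U)$ also at $\beta=0$.

We have $G=v^2G_1(v^2)$ with $\deg G_1\le d$. Fix a generic $T$. For each pair $\pm v_0$ of nonzero roots of $G$, the polynomial $U$ contains one of the factors $(v-v_0)^2$, $(v+v_0)^2$ or $v^2-v_0^2$. These choices fix $U$ up to sign. So there are $2^{r+1}\binom dr$ solutions in which exactly $r$ pairs make one of the first two choices.

To find their multiplicity, replace $G^2/v^2$ by a nearby generic polynomial of degree $N-2$ in $v^2$. A solution is then a choice of an overall sign and of a square root of each of its roots. In the limit two choices merge at each of the $d-r$ remaining pairs, at the root $0$, and, for even $N$, at the root $\infty$. The multiplicity is therefore $2^{\lfloor N/2\rfloor-r}$.

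The second equation defines a cone in the variables $U_j$ and $T_j-\Delta_j$. Its projection to $T$ is finite, since $G=0$ forces $U=0$. Hence its cycle is $\sum_r2^{\lfloor N/2\rfloor-r}[\mathcal X_r]$ with $\deg\mathcal X_r=2^{r+1}\binom dr$. The $N-1$ quadrics of the first equation do not meet the cone at infinity. By B\'ezout's theorem they meet $\mathcal X_r$ in $2^{N-1}\deg\mathcal X_r$ points, whose energies define $P_r$. Multiplicities in a complete intersection are additive over the cycle \cite[Chs.~7, 8]{Fulton}, which gives the factorisation.

For the last claim write $\Delta=\prod_{a=1}^N(1+s_av)$. Take the $b_{2i}^2$ distinct and nonzero, $b_1=0$, and the other odd couplings small and nonzero. Near this point the $s_a>0$ and $\beta$ vary independently. At $\beta=0$ we have $T=\prod_a(1\pm s_av)$, and for generic $s_a$ different signs give different energies.

Choose $T=(1-s_1v)(1-s_2v)p$ with $p=\prod_{a\ge3}(1+s_av)$. Then $G=-2(s_1+s_2)v(p-p^-)$ has $2d$ simple nonzero roots, and the solutions $U/(s_1+s_2)$ do not depend on $s_1,s_2$. Since $T$ and $T^-$ are coprime, each solution continues to small $\beta$ with the same multiplicity. The derivative $\dot T=\partial_\beta T$ at $\beta=0$ obeys
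\[
\frac{\dot T}{T}+\frac{\dot T^-}{T^-}=\frac{v^N(U+U^-)}{\Delta\Delta^-},\qquad\text{so}\qquad
\dot T_1=\sum_a\pm s_a^2\mathop{\rm Res}_{v=1/s_a}\frac{v^N(U+U^-)}{\Delta\Delta^-},
\]
with minus signs for $a=1,2$.

As a function of $s_1$, the residue of $\dot T_1$ at $s_1=s_a$, $a\ge3$, is a nonzero multiple of $(U+U^-)(1/s_a)$. These values determine $U+U^-$, and hence $U$ up to $U\to U^-$. So generically only the solutions $U$ and $U^-$ share an energy. They are distinct for $r\ge1$, and the degeneracy is $4\cdot2\cdot2^{N/2-r}$.
\end{proof}

For a Bethe state, $r$ counts the nested roots that are not in Cooper pairs, as \eqref{eq:III} below shows. The factor $P_r$ accounts for a fraction $2^{-d}\binom dr$ of all states, so typically $r\approx L/8$. Hence all but a vanishing fraction of the states have degeneracy at least $2^{L/8-o(L)}$. There are at most $\sum_r\deg P_r=2^N3^d$ distinct levels.

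\subsection{The groundstates}

For $L=4n$ the lower bound in \cite{GFNR} is of order $2^{L/4}$. A standard cohomological argument gives the exact number, also for odd $L$.

\begin{proposition}\label{pr:gs}
Let $L\not\equiv2\pmod4$ and $b_{2i}\ne0$ for $2\le2i<L$. Then $\dim\ker H=2^{\lfloor L/2\rfloor+1}$. For $L=4n$ all zero-energy states have $N$ walls.
\end{proposition}

\begin{proof}
Let $r=\lfloor(L-1)/2\rfloor$. For $1\le i\le r$ give a wall on bond $2i-1$ the weight $i$, and one on bond $2i$ the weight $-i$. Give the other bonds the weight $L$. Then $Q'=\sum_{i\le r}q_{2i}$ preserves the total weight, and every other $q_j$ increases it. So $Q'$ is a limit of conjugates of $Q$. At each wall number the cohomology of $Q$ is therefore at most as large as that of $Q'$, and the Euler characteristics agree.

The kernel of $\{Q',Q'^\dagger\}$ consists of the states with exactly one wall on each pair of bonds $(2i-1,2i)$. For odd $L$ one bond is left over, and its occupation is fixed because $m$ is even. For $L=4n$ two bonds are left over, and exactly one is occupied. In both cases the cohomology of $Q'$ lies at a single wall number, so it has the same dimension as that of $Q$. Each wall configuration represents two states, which gives the count.
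\end{proof}

\subsection{The first excited state for $L=4n$}

\begin{theorem}\label{th:gap}
Let $\Lambda_1$ be the smallest positive energy of the uniform chain with $L=4n$. There are positive constants $C$, and $C_\alpha$ for every $0<\alpha<1/3$, such that
\[
C\,L^{-4}\le\Lambda_1\le C_\alpha\,L^{-2-\alpha}.
\]
\end{theorem}

In particular, the free-fermion level $4(1-\cos(2\pi/L))\sim8\pi^2/L^2$ is not the first excited level once $L$ is large. The states below it that we construct contain a number of bound states proportional to $L$, with all nested roots in one half-plane. The bound states lower the energy of a single excitation by a power of $L$.

\begin{proof}
The upper bound is proved in Appendix~\ref{app}. For the lower bound write $Q=Q'+f$ with $f=q_1+q_L$, and let $H'=\{Q',Q'^\dagger\}$. This open chain has $\beta=0$ and $\Delta=\prod_{a=1}^{N-1}(1+4v\cos^2(\pi a/L))$. By Theorem~\ref{th:main} its positive energies are at least $g=4\sin^2(\pi/L)$. By Proposition~\ref{pr:gs} the projector $\Pi$ onto $\ker H'$ is supported on $m=N$.

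Put $h'=Q'^\dagger H'^{-1}(1-\Pi)$, and, as in homological perturbation theory, $h=h'-h'fh'$. The operator $f$ fills bond $0$, while $h'$ preserves $\nu_0$, so products containing $f$ twice vanish. Using $\{Q',f\}=0$ and $\{Q',h'\}=1-\Pi$ we find
\[
\{Q,h\}=1-\Pi+\Pi fh'+h'f\Pi .
\]
This is the identity on states with $m\ne N$.

Every positive level $\Lambda$ occurs in a doublet with two different wall numbers. It therefore has a unit eigenvector $\psi$ with $m\neq N$ that is annihilated by $Q$ or $Q^\dagger$. Hence
\[
1=\langle\psi,\{Q,h\}\psi\rangle\le\sqrt\Lambda\,\|h\|\le\sqrt\Lambda\,(g^{-1/2}+2g^{-1}).\qedhere
\]
\end{proof}

\section{Bethe ansatz}\label{sec:BA}

We first diagonalise the twisted operator $K$ by a version of the ansatz of \cite{GFNR}. We then show that the ansatz is complete for large twist, and return to \eqref{eq:phys} through the functional equations. Until the last step $\beta\ne0$.

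\subsection{Bethe vectors}

Let $(Dh)(x)=b_{x+1}h(x+1)+b_xh(x-1)$. Expanding the determinant of this periodic tridiagonal matrix shows that $Dh=\lambda h$ has a solution with $h(x+L)=Xh(x)$ exactly when $s^N\Delta(-1/s)=\beta(X+X^{-1})$, where $s=\lambda^2$. Take $m$ such waves $h_j$, with data $\lambda_j,s_j,X_j$, and define
\[
f(u,s)=\frac{u-s}{u+s},\qquad\Phi_a=\prod_{j\le a}f(u,s_j),\qquad\phi(u;a)=\frac{\lambda_a}{u+s_a}\,\Phi_{a-1}.
\]
Write $\phi_\pi$ for $\phi$ with the roots reordered by $\pi\in S_m$. For $x\in\mathbb Z^m$ with odd coordinates at the indices $p_1<\dots<p_k$, put
\begin{equation}\label{eq:psi}
\psi(x)=\sum_\pi\sign(\pi)\,\det_{l,i}\big[\phi_\pi(u_l;p_i)\big]\prod_{a=1}^mh_{\pi(a)}(x_a).
\end{equation}
The vector with components $\psi(x)$, $0\le x_1<\dots<x_m<L$, is denoted by $\Psi(u_1,\dots,u_k)$.

Direct substitution gives
\begin{equation}\label{eq:tel}
\lambda_a\phi(u;a)=\frac{\Phi_{a-1}-\Phi_a}{2},\qquad
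\lambda_a\phi(u;a+1)-\lambda_{a+1}\phi(u;a)=-\frac{\Phi_{a-1}\lambda_a\lambda_{a+1}(s_a+s_{a+1})}{(u+s_a)(u+s_{a+1})}.
\end{equation}
So the second expression and $\lambda_a\phi(u;a)+\lambda_{a+1}\phi(u;a+1)$ are both symmetric in the roots $a$ and $a+1$. These two combinations have determinant $s_a+s_{a+1}$, so the $2\times2$ minors of the columns $a,a+1$ are symmetric too. The other columns are unaffected by the exchange. Let $D_a$ denote $D$ acting on $x_a$. The terms of \eqref{eq:psi} then cancel in pairs to give
\begin{equation}\label{eq:contact}
\psi=0\quad\text{and}\quad\big(D_a+(-1)^{x_a}D_{a+1}\big)\psi=0\qquad\text{on }x_a=x_{a+1}.
\end{equation}

The twisted boundary condition is $\psi(x_2,\dots,x_m,x_1+L)=t\,\psi(x)$, with $t=t_0$ for even $x_1$ and $t=t_1$ for odd $x_1$. Compare the terms in which $h_j$ is attached to $x_1$. For even $x_1$ the rows of the two determinants differ by the factors $f(u_l,s_j)$. For odd $x_1$ one column also moves from first to last. The condition therefore follows from the Bethe equations
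\begin{equation}\label{eq:BE}
s_j^N\Delta(-1/s_j)=\beta(X_j+X_j^{-1}),\qquad X_j=c\prod_{l=1}^kf(u_l,s_j),\qquad\prod_{j=1}^mf(u_l,s_j)=\tau,
\end{equation}
with $c=-t_0$ and $\tau=(-1)^{k-1}t_1/t_0$.

Clearly $\sum_aD_a^2\psi=(\sum_js_j)\psi$. Hops onto an occupied bond drop out by \eqref{eq:contact}. So $(\sum_aD_a^2-K)\psi$ is a sum over pairs of walls at adjacent bonds $x,x+1$. By periodicity a pair across the boundary is no different from the others. Showing only these two arguments, each pair contributes $b_{x+1}$ times
\begin{multline*}
\big[b_{x+1}\psi(x,x+1)+b_{x+2}\psi(x+2,x+1)-(-1)^xb_{x+2}\psi(x+1,x+2)\big]\\
+\big[b_{x+1}\psi(x,x+1)+b_x\psi(x,x-1)+(-1)^xb_x\psi(x-1,x)\big].
\end{multline*}
By \eqref{eq:contact} at $(x+1,x+1)$ and at $(x,x)$, the two brackets equal $\pm(-1)^xb_{x+1}\psi(x+1,x)$ and cancel. Hence $K\Psi=(\sum_js_j)\Psi$.

\subsection{From Bethe roots to functional equations}

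Call a solution of \eqref{eq:BE} \emph{regular} if all roots are nonzero, the $s_j$ are distinct, $u_l\ne\pm u_{l'}$ for $l\ne l'$, and $u_l\ne\pm s_j$. In this subsection $m$ may be odd. Put
\begin{gather*}
p=\prod_j(1+s_jv),\qquad w=\prod_l(1+u_lv),\qquad\varrho=w/w^-,\qquad\eta=\beta v^N,\\
\mu=(-1)^{N+k}c,\qquad\mu'=\frac{\varepsilon}{\mu\tau},\qquad\tau'=\frac{\mu'}{\mu},\qquad\xi=\mu^2+\mu^{-2}-\mu'^2-\mu'^{-2}.
\end{gather*}

\begin{lemma}\label{le:fe}
A regular solution determines polynomials $T,V$ of degree at most $N$, with $T_1=2\sum_js_j-\Delta_1$, such that
\begin{gather}
TT^--\Delta\Delta^-=-\mu\eta(\varepsilon V+V^-)-\varepsilon\xi\eta^2,\label{eq:I}\\
VV^-=GG^-,\qquad G=T+\tau\tau'T^--\tau'\Delta-\tau\Delta^-,\label{eq:II}\\
\varrho\,(V+\xi\eta/\mu)=\Delta+\tau\tau'\Delta^--\tau'T-\tau T^-.\label{eq:III}
\end{gather}
Their outer coefficients are $T_0=1$, $V_0=(1-\tau)(1-\tau')$ and
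\begin{equation}\label{eq:ends}
\begin{split}
T_N&=(-1)^m\varepsilon\big[\Delta_N-(-1)^k\beta(\mu+\mu^{-1})\big]+(-1)^k\beta(\mu'+\mu'^{-1}),\\
V_N&=(-1)^k\big[(1+\varepsilon\tau\tau')\Delta_N-(\tau'+\varepsilon\tau)T_N\big]-\beta\xi/\mu .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The first Bethe equations say that $p$ divides
\[
F=\Delta\,ww^--\eta\big(\mu w^2+\mu^{-1}(w^-)^2\big).
\]
Write $F=p\hat p$. The last Bethe equations say that $p=\tau p^-$ at the roots of $w$. At these roots $F=\varepsilon\mu^{-2}F^-=\tau\tau'F^-$, so also $\hat p=\tau'\hat p^-$. Thus
\[
A=\frac{p-\tau p^-}{w},\qquad B=\frac{\hat p-\tau'\hat p^-}{w}
\]
are polynomials. Put $V=AB$, and define $Y$, $Z$ and $T$ by
\begin{equation}\label{eq:YZ}
Y=\frac{p\hat p}{ww^-}=\Delta-\eta\Big(\mu\varrho+\frac1{\mu\varrho}\Big),\qquad
Z=\frac{p\hat p^-}{ww^-}=T-\eta\Big(\mu'\varrho+\frac1{\mu'\varrho}\Big).
\end{equation}
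At the roots of $w$ we have $p\hat p^-=F/\tau'$, and at those of $w^-$ we have $p\hat p^-=\tau'F$. So the poles cancel and $T$ is a polynomial.

Multiplying out gives
\[
AB^-=Z+\tau\tau'Z^--\tau'Y-\tau Y^-,\qquad\varrho V=Y+\tau\tau'Y^--\tau'Z-\tau Z^- .
\]
Insert \eqref{eq:YZ}, using $\varrho^-=1/\varrho$ and $\eta^-=\varepsilon\eta$. In the first identity all terms in $\varrho$ cancel and leave $AB^-=G$, which gives \eqref{eq:II}. The second identity becomes \eqref{eq:III}.

Next express $TT^--\Delta\Delta^-$ through $Y$ and $Z$, and use $ZZ^-=YY^-$. The terms linear in $\eta$ collect into $-\mu\eta(\varepsilon V+V^-)$, and those quadratic in $\eta$ into $-\varepsilon\xi\eta^2$. This is \eqref{eq:I}.

The degrees and \eqref{eq:ends} follow from $Z=Y^-p/p^-$ and \eqref{eq:III} as $v\to\infty$. Finally $T_1=p'(0)-\hat p'(0)$, and $p'(0)+\hat p'(0)=\Delta_1$.
\end{proof}

\subsection{Completeness at large twist}

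Let $m$ be even and fix the parity of $k$. The sectors with these parities have total dimension $4^{N-1}$.

Put $X_*=(-1)^{k-1}t_1$, and consider the $N$ solutions $s$ of $s^N\Delta(-1/s)=\beta(X_*+X_*^{-1})$, whose sum is $\Delta_1$. We choose the couplings and $t_1$ so that these solutions are nonzero, no two are equal or opposite, and no subset sums to $\Delta_1/2$. This is an open condition. It holds for $b_{2i}^2=2^i$ and small odd couplings, where the solutions are close to $2,4,\dots,2^N$. Let $t_0=(-1)^{k-1}\rho^L/\beta$ with $\rho\to\infty$.

We look for $k$ bounded roots $s_1,\dots,s_k$ with $u_l\to s_l$, and $m-k$ large roots $s_j=\rho^2\hat s_j$. For $l\le k$ rewrite the last two equations of \eqref{eq:BE} as
\[
u_l-s_l=\frac{\tau(u_l+s_l)}{\prod_{j\ne l}f(u_l,s_j)},\qquad
X_l=c\tau\,\frac{\prod_{l'\ne l}f(u_{l'},s_l)}{\prod_{j\ne l}f(u_l,s_j)} .
\]
The system is then analytic at $1/\rho=0$, where it reads $\hat s_j^N=1$, $u_l=s_l$ and $X_l=X_*$. Its Jacobian is triangular and invertible. So each choice of $k$ of the above $N$ solutions, and of $m-k$ distinct $N$th roots of unity, gives a regular solution for large $\rho$. Their number $\binom Nk\binom N{m-k}$ is the dimension of the sector.

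\paragraph{The vectors form a basis.}
For a large root, $\lambda_j/\rho\to\zeta_j$ with $\zeta_j^2$ the chosen root of unity. The function $g(x)=b_1\cdots b_x\lambda_j^{-x}h_j(x)$ obeys $g(x+1)-g(x)=-b_x^2\lambda_j^{-2}g(x-1)$, and its multiplier tends to one. We may therefore normalise it so that $g\to1$.

Divide $\psi(x)$ by $\rho^{x_a}$ for each even $x_a$, and expand the determinant in \eqref{eq:psi}. In a given term let $u_l$ be attached to the index $p$, and $h_l$ to the index $a$. The term is bounded by a product over $l$ of the following factors.
\begin{itemize}
\item If $p<a$, the factor is $O(\rho^{x_p-x_a})=O(\rho^{-1})$.
\item If $p>a$, then $\phi$ contains $f(u_l,s_l)=O(\rho^{-L})$, and the factor is $O(\rho^{x_p-x_a-L})=O(\rho^{-1})$.
\item If $p=a$, the factor is $O(1)$.
\end{itemize}
Only the terms with $p=a$ for all $l$ survive. In them each large root to the left of an odd wall contributes $-1$, which cancels the corresponding sign in $\sign(\pi)$. The limit is
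\[
\prod_{l\le k}\frac{\lambda_l}{2s_l}\ \prod_{l'<l\le k}\frac{s_l-s_{l'}}{s_l+s_{l'}}\ \det_{l\le k,\ x_a\text{ odd}}\big[h_l(x_a)\big]\ \det_{j>k,\ x_a\text{ even}}\Big[\frac{\zeta_j^{x_a}}{b_1\cdots b_{x_a}}\Big].
\]
The prefactor is nonzero. The $N$ possible waves $h_l$ are independent on the odd bonds, being eigenvectors of $D^2$ with distinct eigenvalues. These products of Slater determinants thus form a basis, and so do the Bethe vectors for large $\rho$.

\paragraph{The pairs $(T,V)$ are distinct.}
For large $\rho$ we have $V_0\ne0$, so \eqref{eq:III} determines $\varrho$ and hence $w$. Then \eqref{eq:YZ} determines $p/p^-=Z/Y^-$. This determines $p$, provided that no two $s_j$ are opposite. Only two large roots could be. But \eqref{eq:BE} gives for them
\[
s_j=\rho^2\zeta_j^2+\frac1N\Big(\Delta_1-2\sum_lu_l\Big)+o(1),
\]
and the bracket has a nonzero limit by our choice of couplings.

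\subsection{Proof of Theorem~\ref{th:main}}

Fix the outer coefficients as in Lemma~\ref{le:fe}. The coefficients of $v^2,v^4,\dots,v^{2N-2}$ in \eqref{eq:I} and \eqref{eq:II} are then $2N-2$ quadratic equations for the remaining coefficients of $T$ and $V$.

Their leading forms have no common zero except the origin. Indeed, those from \eqref{eq:I} force the unknown part of $T$ to vanish, and then those from \eqref{eq:II} do the same for $V$. So no solution lies at infinity, for any couplings and twists. By B\'ezout's theorem there are always $4^{N-1}$ solutions with multiplicity, and their symmetric functions are holomorphic in the parameters.

For large $t_0$ we have found $4^{N-1}$ distinct solutions, which are therefore all of them, and their Bethe vectors form a basis. Hence, on the sectors with the chosen parity of $k$,
\[
\det(\kappa-K)=\prod_{\rm solutions}\Big(\kappa-\frac{\Delta_1+T_1}2\Big).
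\]
By analytic continuation, first in $t_0$ and then in the other parameters, this holds for all couplings and twists.

At the physical twist \eqref{eq:phys} we have $\tau=\tau'=1$, $\mu=\mu'$, $\mu^2=\varepsilon$ and $\xi=0$. Then $T_N=\varepsilon\Delta_N$ and $V_0=V_N=0$. The substitution $W=-\mu\eta V^-$ turns \eqref{eq:I} and \eqref{eq:II} into \eqref{eq:main}. The same system arises for both values of $\omega$ and both parities of $k$, which explains the exponent $4$. Now use $H=\Delta_1-K$. The case $\beta=0$ follows by continuity, since \eqref{eq:main} has no solutions at infinity either.\qed

\subsection{Action of the Cooper pair operator}\label{sec:pair}

View the determinant in \eqref{eq:psi} as a component of $\phi(u_1)\wedge\dots\wedge\phi(u_k)$ in the exterior algebra of $\mathbb C^m$, with basis $e_a$. We suppress $\pi$, and put $\lambda=\sum_a\lambda_ae_a=\lim_{u\to\infty}u\phi(u)$.

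The signs in Section~\ref{sec:walls} are those of the exterior product, and forbidden moves drop out by \eqref{eq:contact}. So $R_1$ acts as multiplication by $\lambda$, and $R_1^\dagger$ as contraction with $\lambda$. A cyclic shift of three anticommuting moves costs no sign. Therefore $R_3$ acts as multiplication by
\[
\sum_{a<a'<a''}\lambda_a\lambda_{a'}\lambda_{a''}\,e_a\wedge e_{a'}\wedge e_{a''}=\lambda\wedge\Theta,\qquad
\Theta=\sum_{a<a'}\lambda_a\lambda_{a'}\,e_a\wedge e_{a'} .
\]

For positive $s_j$ the phase of $\Phi_m$ is monotonic along the imaginary axis, so $\Phi_m=1$ has $m-1$ simple roots $u$, all imaginary. For each of them, summing the first identity in \eqref{eq:tel} gives
\[
\lambda\cdot\phi(u)=0,\qquad\sum_{a'}\sign(a'-a)\,\lambda_a\lambda_{a'}\,\phi(u;a')=u\,\phi(u;a)-\lambda_a .
\]
Thus the $\phi(u)$ diagonalise the antisymmetric matrix of $\Theta$, compressed to $\lambda^\perp$, with eigenvalues $u$. Consequently
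\[
\lambda\wedge\Theta=\lambda\wedge\sum_{\{u,-u\}}\frac{u\,\phi(u)\wedge\phi(-u)}{\phi(u)\cdot\phi(-u)},\qquad
\phi(u)\cdot\phi(-u)=\sum_j\frac{s_j}{s_j^2-u^2}.
\]
The coefficients do not depend on $\pi$. Contracting with $\lambda$ gives \eqref{eq:cooper}, because $\lambda\cdot\lambda=\sum_js_j$.

\section{Conclusion}

For even $L$ the eigenvalues of the periodic chain correspond exactly to the solutions of two quadratic functional equations, and the Cooper pair degeneracy is their intersection multiplicity. The gap of the uniform chain is not diffusive, although that of the open chain is.

Three questions remain open. We expect $7/3$ to be the true exponent of the gap, but our lower bound does not match it. The exponents in Theorem~\ref{th:deg} are exact for suitable levels at generic couplings, but we have not excluded further coincidences in the uniform chain. Finally, the twist used in our proof has no analogue for odd $L$.

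\appendix
\section{Low-lying states for $L=4n$}\label{app}

We prove the upper bound of Theorem~\ref{th:gap}. Here $b_j=1$, $N$ is even and $\Delta_N=2$. Take a regular solution of \eqref{eq:BE} with $c=\tau=1$, where $m$ may be odd. Then \eqref{eq:ends} gives $T_N=2$ and $V_N=0$, so Lemma~\ref{le:fe} yields a solution of \eqref{eq:main}. By Theorem~\ref{th:main} and the symmetry $T\to T^-$, the number $\sum_js_j$ is an eigenvalue of $H$. We construct such a solution with a small positive sum.

Fix a large even integer $A$ and a small $\delta>0$. Let $N$ be large, put $B=\lfloor\delta N\rfloor$, and let $j,l$ run over $A,\dots,B$. Implied constants in Steps 1--4 are absolute. We use $k=B-A+1$ nested roots $u_l=\ii a_l/N^2$ with $a_l>0$, and $2k+1$ roots of the form $s=\ii y/N^2$.

If $4N^2\sin^2(\kappa/2N)=\ii y$, then $s^N\Delta(-1/s)=2\cos\kappa$. So the first-level equation for $y$ holds if
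\begin{equation}\label{eq:first}
\cF(y):=\prod_l\frac{a_l-y}{a_l+y}=\e^{\ii\kappa}.
\end{equation}
For $\operatorname{Re}y>0$ let $\kappa(y)$ be the branch with $0<\operatorname{Re}\kappa<\pi N$ and $\operatorname{Im}\kappa>0$. On the positive axis, $\operatorname{Re}\kappa=\pi x$ at
\[
y=z(x)=\frac{2N^2\sin^2(\pi x/N)}{\cos(\pi x/N)}=2\pi^2x^2\big(1+O(x^2/N^2)\big).
\]
For $A-1\le x\le B+1$ we have there $\operatorname{Im}\kappa=\pi x+O(x^3/N^2)$, and $\kappa'=O(1/x)$ within distance one.

Our unknowns are real numbers in the box
\[
|e_l|\le1/l,\qquad|m_l|\le1/l,\qquad2\pi\le\kappa_0\le2\pi+1 .
\]
From them we define
\[
z_l=z(l+e_l),\qquad\rho_l=\e^{\ii\kappa(z_l)}\e^{m_l-\ii\pi e_l},\qquad z_0=4N^2\sin^2(\kappa_0/2N).
\]
The number $\rho_l$ is real, with sign $(-1)^l$, and $|z_j-z_l|$ is comparable to $|j^2-l^2|$.

\paragraph{Step 1: weights.}
Let $\cF_0(y)=\prod_l(z_l-y)/(z_l+y)$ and $c_l=-\rho_l/\cF_0'(z_l)$. Because $A$ is even, every $c_l$ is positive. We claim that
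\begin{equation}\label{eq:cl}
c_l=\frac{z_l\theta_l}{\pi l}\exp O\Big(\frac{\log l}{l}+\frac{Bl^2}{N^2}\Big),\qquad
\theta_l=\prod_{i\ge1,\ i\notin[A,B]}\frac{|i^2-l^2|}{i^2+l^2}.
\end{equation}

Indeed, $(z_j-z_l)/(z_j+z_l)=\tanh(\log(j/l)+\epsilon_{jl})$ with $\epsilon_{jl}=O(j^{-2}+l^{-2}+|j^2-l^2|/N^2)$. This error is bounded and is at most $\frac12|\log(j/l)|$. The derivative of $\log\tanh$ at $|\log(j/l)|$ is $4j^2l^2/|j^4-l^4|$. Replacing each $z_j$ by $j^2$ therefore changes the logarithm of $\prod_{j\ne l}|z_j-z_l|/(z_j+z_l)$ by
\[
O\Big(\sum_{j\ne l}\Big[\frac1{|j^2-l^2|}+\frac{l^2}{N^2}\Big]\Big)=O\Big(\frac{\log l}l+\frac{Bl^2}{N^2}\Big).
\]
The claim now follows from $|\rho_l|=\exp(-\pi l+O(1/l+l^3/N^2))$ and Euler's product
\[
\prod_{i\ge1,\ i\ne l}\frac{|i^2-l^2|}{i^2+l^2}=\frac{\pi l}{\sinh\pi l}.
\]

We have $\theta_l\le\e^{-l^2/B}$, which absorbs the error $Bl^2/N^2\le\delta^2l^2/B$. For $2A\le l\le B/2$ we also have $\log\theta_l=O(A^3/l^2+l^2/B)$. Hence, for $A$ large and $\delta$ small, $c_l=O(l)$ and
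\[
\cK_{lj}:=\frac{c_j}{z_j+z_l}\le\frac32\,\cK^0_{lj},\qquad\cK^0_{lj}=\frac{j}{\pi(j^2+l^2)}.
\]

\paragraph{Step 2: nested roots.}
Since $\sum_{j\ge1}\cK^0_{lj}/j\le1/(2l)$, the positive matrix $\cK$ has spectral radius at most $3/4$. So $(1-\cK)^{-1}$ has nonnegative entries, and the system $\chi_l=1+\sum_j\cK_{lj}\chi_j$ has a unique solution, with $\chi_l\ge1$. Put $g_l=c_l\chi_l>0$ and
\[
\chi(y)=1+\sum_l\frac{g_l}{z_l-y}=\prod_l\frac{a_l-y}{z_l-y}.
\]
This defines the $a_l$. They are real and interlace with the poles: $z_A<a_A<z_{A+1}<\dots<z_B<a_B$. Moreover
\[
\cF(y)=\cF_0(y)\frac{\chi(y)}{\chi(-y)},\qquad\chi_l=\chi(-z_l)\le M:=\chi(0).
\]

\paragraph{Step 3: first-level roots.}
Put $\cE=z_0/|\chi(\ii z_0)|^2$. Since $z_0\le z_l$, we have $\operatorname{Re}\chi(\ii z_0)\ge M/2$, and so
\begin{equation}\label{eq:E}
0<\cE=O(M^{-2}).
\end{equation}
As our $2k+1$ values of $y$ we take the roots of
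\[
\mathcal P(y)=y\prod_l(y^2-z_l^2)+\ii\cE\prod_l(y^2-a_l^2).
\]
Then $\sum_js_j=\cE/N^2$. Also $\mathcal P(a_l)=-\mathcal P(-a_l)\ne0$, which is precisely the last equation of \eqref{eq:BE} with $\tau=1$. One root is $-\ii z_0$, and the set of roots is symmetric under $y\to-\bar y$.

To locate the other roots, consider the disc $|y-z_l|\le1$, and let $\hat\chi_l=\chi-g_l/(z_l-y)$. On this disc $\chi(-y)=\chi_l(1+O(l^{-2}))$ and $\hat\chi_l=O(M\log l)$. For the second estimate use $g_j=O(jM)$ for $j\le2l$, and $\sum_jg_j/z_j\le M$ for the remaining terms. The equation $y+\ii\cE\chi(y)\chi(-y)=0$ can be written as
\[
y-z_l=\frac{\ii\cE g_l\,\chi(-y)}{y+\ii\cE\chi(-y)\hat\chi_l(y)} .
\]
The right side is nonzero, and by \eqref{eq:E} it is $O(g_l/(Ml^2))=O(1/l)$. By Rouch\'e's theorem there is exactly one root $y_l$ in the disc, and it depends continuously on the unknowns. All $2k+1$ roots are now accounted for, and they are distinct and nonzero.

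\paragraph{Step 4: a fixed point.}
Write
\[
\cF(y_l)=\frac{\cF_0(y_l)}{z_l-y_l}\cdot\frac{g_l+(z_l-y_l)\hat\chi_l(y_l)}{\chi(-y_l)} .
\]
On the disc, the logarithmic derivative of the first factor is $O(\sum_{j\neq l}|j^2-l^2|^{-1})=O(l^{-1}\log l)$. So up to relative errors $O(l^{-2}\log l)$, the first factor is $-\cF_0'(z_l)$ and the second is $g_l/\chi_l=c_l$. Their product is $\rho_l$. Also $\kappa(y_l)-\kappa(z_l)=O(l^{-2})$. Therefore
\[
\cF(y_l)\,\e^{-\ii\kappa(y_l)}=\exp(m_l-\ii\pi e_l+\zeta_l),\qquad\zeta_l=O(l^{-2}\log l),
\]
with $\zeta_l$ continuous in the unknowns.

Since $\sum_l1/a_l=O(1/A)$, the continuous map
\[
m_l\mapsto-\operatorname{Re}\zeta_l,\qquad e_l\mapsto\frac{\operatorname{Im}\zeta_l}{\pi},\qquad\kappa_0\mapsto2\pi+2\sum_l\arctan\frac{z_0}{a_l}
\]
sends the box into itself when $A$ is large. By Brouwer's theorem it has a fixed point. There \eqref{eq:first} holds at $-\ii z_0$ and at every $y_l$. The first-level equations at $-\bar y_l$ follow by complex conjugation. We have thus found a regular solution, and $\cE/N^2$ is a positive eigenvalue of $H$.

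\paragraph{Step 5: the energy.}
It remains to bound $M$ from below. For $0<\alpha<1$, comparison with an integral gives
\[
\sum_{j\ge1}\cK^0_{lj}\,j^{-\alpha}=\big(I_\alpha+o(1)\big)\,l^{-\alpha}\quad(l\to\infty),\qquad I_\alpha=\frac1{2\sin(\pi\alpha/2)} .
\]
We have $I_\alpha>1$ exactly when $\alpha<1/3$, and this is the origin of the exponent. Fix such an $\alpha$, and choose $\epsilon>0$ with $(1-\epsilon)(I_\alpha-\epsilon)\ge1$.

By Step 1 there are a constant $l_1\ge2A$ and an integer $l_2$ of order $\sqrt N$ such that $\cK_{lj}\ge(1-\epsilon)\cK^0_{lj}$ for $j,l\in J=(l_1,l_2]$. We take $l_1$ so large that the term $o(1)$ above is smaller than $\epsilon$ in absolute value on $J$. The function $\varphi(l)=l^{-\alpha}-l_1^{1-\alpha}/l$ is positive exactly for $l>l_1$. For $l\in J$,
\begin{align*}
\sum_{j\in J}\cK_{lj}\varphi(j)&\ge(1-\epsilon)\Big[\sum_{j\ge1}\cK^0_{lj}\varphi(j)-\sum_{j>l_2}\frac{j^{-1-\alpha}}{\pi}\Big]\\
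&\ge(1-\epsilon)\Big[(I_\alpha-\epsilon)l^{-\alpha}-\frac{l_1^{1-\alpha}}{2l}\Big]-\frac{l_2^{-\alpha}}{\pi\alpha}\ \ge\ \varphi(l)-\frac{l_2^{-\alpha}}{\pi\alpha}.
\end{align*}
Hence the vector $\tilde\varphi$ that equals $\pi\alpha\,l_2^\alpha\varphi$ on $J$ and vanishes elsewhere satisfies $(1-\cK)\tilde\varphi\le1$. As $(1-\cK)^{-1}$ is nonnegative, $\chi_l\ge\tilde\varphi(l)$.

Taking $l=2l_1$ shows that $M$ is at least a positive constant times $N^{\alpha/2}$. By \eqref{eq:E} the eigenvalue $\cE/N^2$ is at most $C_\alpha L^{-2-\alpha}$ for large $L$. Enlarging $C_\alpha$ covers the remaining lengths.\qed

\end{document}
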